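\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Self-similar blast waves for an inviscid gas with nonlinear heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the point explosion problem for an inviscid ideal gas with heat conductivity $\kappa\rho^a\theta^b$, posed by Korobeinikov in 1957 and generalized by Reinicke and Meyer-ter-Vehn in 1991, has a self-similar solution. This holds in every dimension, for every adiabatic exponent and for every value of the released energy. The solution has a sharp heat front and all its discontinuities are compressive isothermal shocks. Under explicit conditions, met by the standard benchmark of radiation hydrodynamics, there is exactly one shock and the center is regular. The profiles tend to the pure thermal wave for strong conduction and, if $\gamma<3$, to the Sedov--Taylor profile for weak conduction. We also show that weak conduction may fail to fill the central vacuum cavity of a Sedov--Taylor wave. This happens for Spitzer's conductivity.
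\end{abstract}

\section{Introduction}

This paper concerns strong explosions in an inviscid, heat-conducting ideal gas. The density $\rho$, velocity $\mathbf v$ and temperature $\theta$ solve the Euler--Fourier system
\begin{equation}\label{EF}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho\mathbf v)=0,\\[2pt]
\partial_t(\rho\mathbf v)+\dv(\rho\mathbf v\otimes\mathbf v)+\nabla(\rho\theta)=0,\\[2pt]
\partial_t\mathcal E+\dv\big((\mathcal E+\rho\theta)\mathbf v\big)=\dv(\kappa\rho^a\theta^b\nabla\theta)
\end{array}\right.
\end{equation}
in $\real^n\times(0,\infty)$, where $\mathcal E=\rho(|\mathbf v|^2/2+c\theta)$ and $c=1/(\gamma-1)$. At $t=0$ an energy $E$ is released at one point of a cold gas at rest:
\begin{equation}\label{data}
\rho=g|x|^{-\omega},\qquad \rho\mathbf v=0,\qquad \mathcal E=E\delta_0.
\end{equation}
The constants $\kappa$, $g$, $E$ are positive, and we always assume that
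\begin{equation}\label{range}
\begin{gathered}
n\ge1,\quad\gamma>1,\quad a\le1,\quad b>0,\quad 0\le\omega<n,\\
(2b-2a+1)\,\omega=(2b-1)n+2 .
\end{gathered}
\end{equation}

Two reduced problems have explicit solutions. Without conduction one obtains the blast wave of Sedov, Taylor and von Neumann \cite{Se,KT}. Without motion one obtains the thermal wave of Zel'dovich and Kompaneets, see \cite{ZR}, and \cite{Kr} for non-constant densities. The last relation in \eqref{range} says that these two waves expand with the same power of $t$. The full problem is then scale invariant, and it is natural to ask:

\smallskip
\noindent$\bullet$ Is there a self-similar solution for each energy?

\noindent$\bullet$ How many shocks does it carry?

\noindent$\bullet$ Does conduction remove the singularity, or the cavity, at the center of the Sedov--Taylor wave?
\smallskip

The problem goes back to Korobeinikov \cite{Ko} and Neuvazhaev \cite{Ne}, for $n=3$ and $(a,b,\omega)=(0,\frac16,0)$. Reinicke and Meyer-ter-Vehn \cite{RM} found the general relation in \eqref{range}. They integrated the profile equations numerically, inward from the heat front, inserting an isothermal shock whose position is adjusted to meet the conditions at the center. Their solution with $n=3$, $\gamma=\frac54$ and $(a,b,\omega)=(-2,\frac{13}2,\frac{19}9)$ has become a standard test for radiation hydrodynamics codes \cite{Sh,Ka,TGH}. For $n=3$, the range \eqref{range} also contains the hard sphere conductivity $(0,\frac12,1)$ and Spitzer's plasma conductivity $(0,\frac52,\frac73)$.

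To our knowledge, the existence of these solutions has so far rested on numerical and formal arguments, for all values of the parameters. There are rigorous constructions of planar shock layers \cite{Gi}, of self-similar shocks without conduction \cite{JLS,CCSV} and of self-similar viscous flows \cite{GI}, but they do not apply here. The profile equations do not reduce to a phase plane. They degenerate at the heat front, at the center and on a sonic surface, and the number of shocks is not known in advance.

\bigskip

\noindent\textbf{Main results.} Set $\mu=n-\omega$, $\lambda=\mu/2$ and $\alpha=1/(1+\lambda)$. We place the heat front at $r_f(t)=Lt^{\alpha}$ and look for solutions of the form
\begin{equation}\label{SS}
\rho=g\,r_f^{-\omega}R(\xi),\quad \mathbf v=r_f'\,u(\xi)\frac{x}{|x|},\quad \theta=(r_f')^2\,T(\xi),\qquad \xi=\frac{|x|}{r_f}.
\end{equation}
In terms of
$$
w=\xi-u,\qquad M=\xi^{n-1}Rw,\qquad Q=\xi\Big(w+\frac Tw-\frac\xi2\Big),
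$$
the profile equations are (see Proposition \ref{prop.weak})
\begin{equation}\label{ODE}
\left\{\begin{array}{l}
M'=\mu\,\xi^{n-1}R,\\[2pt]
(MQ)'=\xi^{n-1}R\,(nT+w^2+\lambda\xi w),\\[2pt]
\beta R^aT^bT'=R\big[Tu-w(u^2/2+cT)\big],
\end{array}\right.
\end{equation}
where $\beta=\kappa g^{a-1}(\alpha L^{1+\lambda})^{2b-1}$. The constant $L$ is one of the unknowns. The data enter through the dimensionless number
$$
\Lambda=\kappa g^{a-1}\left(\frac{E}{|\mathbb S^{n-1}|\,g}\right)^{b-1/2},
$$
which measures the strength of conduction.

\begin{definition}\label{def}
An \textbf{admissible profile} with parameter $\beta>0$ is a triple $(R,u,T)$ defined on $(\xi_*,\infty)$, for some $\xi_*\in[0,1)$, such that:

(A1) $R=\xi^{-\omega}$ and $u=T=0$ for $\xi\ge1$, while $T>0$ and $u\ge0$ in $(\xi_*,1)$.

(A2) $T$ is continuous, and locally Lipschitz in $(\xi_*,1)$. The functions $R$ and $w$ are continuous at $\xi=1$ and have positive one-sided limits at every point, with $R(\xi-)\ge R(\xi+)$.

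(A3) The system \eqref{ODE} holds in the sense of distributions in $(\xi_*,1)$.

(A4) $M\to0$ and $MQ\to0$ as $\xi\to\xi_*$.

\noindent A discontinuity of $R$ is called a \textbf{shock}. If $\xi_*>0$, the profile has a \textbf{cavity}.
\end{definition}

By (A2), shocks are isothermal and compressive, and there are at most countably many of them. Condition (A4) excludes sources at the inner end. In a cavity we set the density, the temperature and all fluxes equal to zero. Our first theorem answers the first question.

\begin{theorem}[Existence for every energy]\label{th.exist}
Assume \eqref{range}. For all $\kappa,g,E>0$ there are $L>0$ and an admissible profile such that \eqref{SS} is a weak solution of \eqref{EF}--\eqref{data}. At the heat front,
\begin{equation}\label{front}
u(\xi)\sim T(\xi)\sim\Big[\frac{bc}{\beta}(1-\xi)\Big]^{1/b}\qquad\text{as }\xi\to1^-.
\end{equation}
Moreover, an admissible profile exists for each $\beta>0$.
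\end{theorem}

The remaining theorems apply to every admissible profile.

\begin{theorem}[Single shock and regular center]\label{th.struct}
(a) If $\gamma<3$ and
\begin{equation}\label{H1}
\sqrt\omega+\sqrt{(n-\omega)/2}\ \ge\ \sqrt{n-1},
\end{equation}
then the profile has exactly one shock $\xi_s\in(\xi_*,1)$. It is analytic in $(\xi_*,\xi_s)$, where $w^2<T$, and in $(\xi_s,1)$, where $w^2>T$.

(b) If
\begin{equation}\label{H2}
n\ge2,\qquad \omega\le n(2-\gamma),
\end{equation}
then $\xi_*=0$ and $T$ is strictly decreasing in $(0,1)$. For $t>0$ the fields $\rho$, $\mathbf v$, $\theta$ are of class $C^1$ near $x=0$, with $\rho(0,t)>0$ and $\theta(0,t)>0$.
\end{theorem}

\noindent\textbf{Remark.} Condition \eqref{H1} always holds for $n\le2$. For $n=3$ it means $\omega\ge(13-4\sqrt{10})/9\approx0.039$. Both parts of the theorem apply to the benchmark of \cite{RM}, and to hard spheres with $\gamma\le5/3$. Part (b) applies to Korobeinikov's problem with $\gamma\le2$.

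\medskip

By Lemma \ref{lem.energy} and Proposition \ref{prop.weak}, the limits $\Lambda\to\infty$ and $\Lambda\to0$ are equivalent to $\beta\to\infty$ and $\beta\to0$. Recall that the Sedov--Taylor profile solves \eqref{ODE} with $\beta=0$ behind a strong shock at $\xi=1$, where $M=1$, $Q=1/2$ and $w=(\gamma-1)/(\gamma+1)$. It occupies an interval $(\xi_*^0,1)$, and by \cite{Se,KT},
\begin{equation}\label{hollow}
\xi_*^0>0\quad\text{if and only if}\quad\omega>\omega_*:=\frac{3n-2+\gamma(2-n)}{\gamma+1}.
\end{equation}

\begin{theorem}[Strong and weak conduction]\label{th.lim}
(a) As $\beta\to\infty$, we have $\xi_*\to0$ and, locally uniformly in $(0,1]$,
$$
R\to\xi^{-\omega},\qquad u\to0,\qquad \beta T^b\to bc\int_\xi^1r^{1-(1-a)\omega}\,dr .
$$

(b) If $\gamma<3$ and $\beta\to0$, then $(R,u,T)$ converges to the Sedov--Taylor profile locally uniformly in $(\xi_*^0,1)$.
\end{theorem}

The limit in (a) is the thermal wave. Our last result shows that cavities must be allowed in Definition \ref{def}, and that Theorem \ref{th.struct}(b) is false without a restriction on the exponents.

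\begin{theorem}[Cavities that survive conduction]\label{th.cav}
Let $\gamma<3$, $\omega>\omega_*$ and
\begin{equation}\label{H3}
(b-1-a)\big(\omega-n(2-\gamma)\big)>\gamma(1-a)(n-\omega).
\end{equation}
Then every admissible profile with $\beta$ sufficiently small has a cavity. In particular, this holds for Spitzer's conductivity with $n=3$ and $\gamma=5/3$, for all sufficiently small energies.
\end{theorem}

We do not prove uniqueness or stability. When \eqref{H1} fails, as in Korobeinikov's problem, we determine the number of shocks only under \eqref{H2} and for weak conduction (see the remark in Section \ref{sec.lim}).

The existence proof shoots \emph{backward from the heat front}. For scalar degenerate diffusion equations, shooting from an interface was used by Gilding and Peletier \cite{GP} and by Iagar and S\'anchez \cite{IS}, and it is also the numerical procedure of \cite{RM}. In general the position of the shock is not a suitable parameter, because an orbit may run into the sonic surface. We therefore add a small viscosity to the profile equations, in the spirit of Dafermos \cite{Da}, and let the shocks form in the limit. The main point is a region of the phase space, described by means of $Q$ and independent of the viscosity and of $\beta$, which orbits can leave only in two mutually exclusive ways. Wa\.zewski's principle \cite{Wa} gives orbits that never leave it, and the inequalities defining the region supply the estimates needed in the limit.

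\section{Self-similar profiles. The mass variable}\label{sec.prelim}

Here we rewrite \eqref{ODE} as a dynamical system with an algebraic constraint and derive a priori bounds. Unless stated otherwise, $C$ denotes positive constants depending only on the exponents in \eqref{range}. At a shock, statements about $w$ refer to its one-sided limits.

For an admissible profile let $s=\mu^{-1}\ln M$. Since $ds/d\xi=1/w$, this is a locally bi-Lipschitz map of $(\xi_*,1]$ onto $(-\infty,0]$. With a dot for $d/ds$, the system becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dot\xi=w,\\[2pt]
\dot Q=-\mu Q+nT+w^2+\lambda\xi w,\\[2pt]
\beta T^b\dot T=R^{1-a}w^2\,\Psi,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{RPsi}
M=e^{\mu s},\qquad R=\frac{M}{\xi^{n-1}w},\qquad \Psi=Q-(c+1)T-\frac{w^2}2 .
\end{equation}
At $s=0$ we have $(\xi,w,Q,T)=(1,1,\frac12,0)$. The definition of $Q$ turns into the constraint
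\begin{equation}\label{con}
D:=w^2-hw+T=0,\qquad h:=\frac Q\xi+\frac\xi2 .
\end{equation}
Thus $Z:=h^2/4-T\ge0$, and $w$ is one of the roots $w_\pm=h/2\pm\sqrt Z$. As $w_-w_+=T$, we call $w_-$ the \emph{subsonic} root, $w_+$ the \emph{supersonic} root, and the zeros of $Z$ \emph{sonic points}. Under \eqref{con},
\begin{equation}\label{Psi}
\Psi=\frac{Tu}{w}-\frac{u^2}{2}-cT\le T\Big(\frac{T}{2w^2}-c\Big).
\end{equation}
If $Q>0$, then $w_+\ge h/2$ and $w_-=T/w_+$ give
\begin{equation}\label{roots}
w_+\ge\xi/4,\qquad Q\le2\xi w_+,\qquad T/h\le w_-\le4T/\xi .
\end{equation}

\begin{lemma}[Shocks and sonic points]\label{lem.branch}
For an admissible profile let
$$
N=\lambda uw+T\Big(\omega-(n-1)\frac u\xi\Big)-\dot T .
$$
An interval on which $Z>0$ contains at most one shock, with $w=w_-$ on its left and $w=w_+$ on its right. Elsewhere in the interval the profile is analytic and
\begin{equation}\label{ueq}
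(T-w^2)\dot u=wN .
\end{equation}
At a sonic point, $N=0$.
\end{lemma}

\begin{proof}
The functions $\xi$, $Q$, $T$, and hence $w_\pm$, are continuous. By (A2), where $Z>0$ the changes of root are isolated, and each goes from $w_-$ to $w_+$ as $s$ increases. So there is at most one. On either root, \eqref{sys} is an analytic system. From \eqref{sys} and $Q/\xi=w+T/w-\xi/2$ we compute
\begin{equation}\label{heq}
\dot h=w+\lambda u-\frac{\mu T}{w}+(n-1)\frac T\xi,
\qquad\text{that is,}\qquad w\dot h-\dot T=N+w^2-T .
\end{equation}
Differentiating \eqref{con} now gives \eqref{ueq}. At a sonic point, $w$ is continuous and equals $h/2=\sqrt T$. Hence $Z$ is differentiable there, with $\dot Z=w\dot h-\dot T=N$. This vanishes because $Z$ has a minimum.
\end{proof}

We fix the constants
$$
K_0=n+4+4\lambda,\qquad K=c+8+K_0/\mu,\qquad \nu=\lambda/K,
$$
and write $P=\max\{T,\xi w/4\}$. If $0<w\le\xi$, then
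\begin{equation}\label{source}
\lambda P\le nT+w^2+\lambda\xi w\le K_0P .
\end{equation}

\begin{lemma}[A priori bounds]\label{lem.bounds}
An admissible profile satisfies $Q\le KT$ wherever $w=w_-$. Moreover, for $s<0$,
\begin{gather}
0<T\le2Q,\qquad Q\le KP,\label{b1}\\
e^s\le\xi\le1,\qquad MQ\le e^{\nu s}/2,\label{b2}\\
w\ge C^{-1}\min\{\xi,Q/\xi\}.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The function $MQ$ increases from $0$, so $Q>0$. Where $T>2Q$ we have $\dot T<0$ and $\dot Q\ge nT/2$. Such an inequality would therefore persist as $s$ decreases and would force $Q$ to vanish. Hence $T\le2Q$.

Suppose that $w=w_-$ and $Q>KT$ at $s_1$. As long as $Q>KT$, we have $h^2\ge2Q>4T$. By Lemma \ref{lem.branch}, $w$ then stays on the subsonic root as $s$ decreases, and $P=T$ by \eqref{roots}. It follows that $\dot Q\le-\mu Q+K_0T<0$ and $\Psi\ge Q-(c+3)T>0$. Consequently $Q>KT$ and $T\le T(s_1)$ for all $s<s_1$. Integrating $(MQ)^{\displaystyle\cdot}\le K_0MT(s_1)$ from $-\infty$ gives $Q(s_1)\le K_0T(s_1)/\mu$, a contradiction. On the supersonic root, $Q\le8P$ by \eqref{roots}. This proves the first claim and \eqref{b1}.

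The bounds \eqref{b2} follow from $0<\dot\xi\le\xi$ and $(MQ)^{\displaystyle\cdot}\ge\lambda MP\ge\nu MQ$. Finally, either $w=w_+\ge\xi/4$ or $w=w_-\ge Q/(Kh)$, which gives \eqref{b3}.
\end{proof}

The energy of a profile is
$$
I=\int_{\xi_*}^1\xi^{n-1}R\Big(\frac{u^2}2+cT\Big)d\xi=\int_{-\infty}^0M\Big(\frac{u^2}2+cT\Big)ds .
$$
By \eqref{b1} and \eqref{b2}, the last integrand satisfies
\begin{equation}\label{tail}
M(u^2/2+cT)\le e^{\mu s}/2+c\,e^{\nu s}.
\end{equation}

\begin{lemma}[Bounds on the energy]\label{lem.energy}
Every admissible profile satisfies $C^{-1}\min\{1,\beta^{-1/b}\}\le I\le C$. Consequently
$$
C^{-1}\min\{\beta,\beta^{1/(2b)}\}\le\beta I^{b-1/2}\le C\max\{\beta,\beta^{1/(2b)}\}.
$$
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{tail}. Since $\dot Q\le C$ on $[-1,0]$, there is $l_0\in(0,1)$, depending only on the exponents, such that $Q\ge1/4$ on $[-l_0,0]$. Let $\tau=\min\{1/(4K),c/K^2\}$. At points of this interval where $T<\tau$, \eqref{b1} gives $w\ge1/K$, and then $\Psi\le-cT/2$ by \eqref{Psi}. Thus $(T^b)^{\displaystyle\cdot}\le-1/(C\beta)$ at such points, whence
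\begin{equation}\label{Tlow}
T^b(s)\ge\min\{\tau^b,|s|/(C\beta)\},\qquad -l_0\le s\le0 .
\end{equation}
Integration gives the lower bound for $I$.
\end{proof}

\begin{proposition}\label{prop.weak}
Let an admissible profile satisfy $\beta I^{b-1/2}=\Lambda$, and define $L$ by $E=|\mathbb S^{n-1}|\,g\,(\alpha L^{1+\lambda})^2I$. Then \eqref{SS} solves \eqref{EF} in the sense of distributions in $\real^n\times(0,\infty)$ and attains \eqref{data} in the sense of measures. If there is a cavity, the temperature and the pressure tend to zero at its boundary.
\end{proposition}

\begin{proof}
The two assumptions give $\beta=\kappa g^{a-1}(\alpha L^{1+\lambda})^{2b-1}$. In the variable $y=x/r_f$, with $\mathbf e=y/|y|$, the system \eqref{EF} reads
\begin{gather*}
\dv(Rw\,\mathbf e)=\mu R,\qquad
\lambda Ru\,\mathbf e+\dv(RT\,\mathrm{Id}-Rwu\,\mathbf e\otimes\mathbf e)=0,\\
\dv\big((Rw\Psi-\beta R^aT^bT')\,\mathbf e\big)=0 .
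\end{gather*}
The functions $R$ and $RT$ are locally integrable and $u$ is bounded, so every term is locally integrable. The last vector field vanishes by \eqref{ODE}. With $\Pi=T/w-u$, the radial form of the momentum equation is
\begin{equation}\label{mom}
(M\Pi)'=\xi^{n-1}R\big((n-1)T/\xi-\lambda u\big).
\end{equation}
Since $Q=\xi\Pi+\xi^2/2$, this is equivalent to the second equation in \eqref{ODE}, given the first. As $M$ and $M\Pi$ are continuous at $\xi=1$, the equations hold for $|y|>\xi_*$.

Test them on $\{|y|>\xi\}$ and let $\xi\to\xi_*$. The boundary term in the mass equation is $O(M)$. In the momentum equation it is $O(\xi M|\Pi|)$, because $\int_{\mathbb S^{n-1}}\varphi(\xi\mathbf e)\cdot\mathbf e=O(\xi)$ for a smooth vector field $\varphi$. Both terms tend to zero by (A4). The mass and the $L^1$ norm of the momentum inside the front are $O(r_f^\mu)$ and $O(r_f^\lambda)$, while the energy there equals $E$. This gives \eqref{data}.

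Let $\xi_*>0$. By \eqref{b3} and $\int w\,ds\le1$, the function $\min\{\xi_*,Q\}$ is integrable. Since $\dot Q\ge-\mu Q$, it follows that $Q\to0$ as $s\to-\infty$. Hence $T\le2Q\to0$ and $RT\le Mh\xi^{1-n}\to0$.
\end{proof}

\section{Existence of self-similar blast waves}\label{sec.exist}

We now prove Theorem \ref{th.exist}. Fix $0<\beta_-<\beta_+$. We begin with the orbit that leaves the heat front.

\begin{lemma}[The thermal precursor]\label{lem.front}
There is $T_0>0$ with the following property. For each $\beta\in[\beta_-,\beta_+]$, the system \eqref{sys}--\eqref{con} has a continuous solution on an interval $[s_0,0]$, with $(\xi,w,Q,T)(0)=(1,1,\frac12,0)$ and $T(s_0)=T_0$. It satisfies \eqref{front} and
$$
u>0,\qquad w=w_+>\sqrt T,\qquad 0<KT<Q\qquad\text{on }[s_0,0).
$$
The solution and $s_0$ depend continuously on $\beta$.
\end{lemma}

\begin{proof}
Define $Q$ by \eqref{con}. The equation for $Q$ is then equivalent to \eqref{ueq}. We take $T$ as independent variable and write $u=Tv$, $w=\xi-Tv$. By \eqref{Psi}, $ds/dT=-HT^{b-1}$, where
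$$
H=\frac{\beta R^{a-1}w^{-2}}{c-Tv/w+Tv^2/2}.
$$
It suffices to solve the integral equations
\begin{gather*}
s(T)=-\int_0^TH\tau^{b-1}d\tau,\qquad \xi(T)=1-\int_0^TwH\tau^{b-1}d\tau,\\
v(T)=\frac1T\int_0^T\frac{w}{w^2-\tau}\Big[1+H\tau^b\Big(\lambda wv+\omega-(n-1)\frac{\tau v}{\xi}\Big)\Big]d\tau,
\end{gather*}
with all functions under the integrals evaluated at temperature $\tau$. Consider the continuous functions on $[0,T_0]$ with $|s|\le1$, $|\xi-1|\le\frac14$ and $|v-1|\le\frac12$. For small $T_0$, the right-hand sides map this set into itself. The first two have Lipschitz constants $O(T_0^b)$. The third has Lipschitz constant $O(1)$ in $(s,\xi)$ and $O(T_0+T_0^b)$ in $v$. If we fix a small $\delta$ and then decrease $T_0$, we get a contraction for the norm $\|s\|_\infty+\|\xi\|_\infty+\delta\|v\|_\infty$, uniformly in $\beta$. At $T=0$ the fixed point has $v=1$ and $H=\beta/c$. This gives \eqref{front} and, for small $T_0$, the stated inequalities.
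\end{proof}

For $\eps\in(0,1)$ we continue the precursor to $s<s_0$ by the system
\begin{equation}\label{reg}
\left\{\begin{array}{l}
\dot\xi=w,\qquad \dot Q=-\mu Q+nT+w^2+\lambda\xi w,\\[4pt]
\dot T=T\Psi\,\min\Big\{\dfrac{R^{1-a}w^2}{\beta T^{b+1}},\dfrac1\eps\Big\},\qquad \eps\dot u=D .
\end{array}\right.
\end{equation}
Here $u=\xi-w$, and $R$, $\Psi$, $D$ are given by the formulas in \eqref{RPsi} and \eqref{con}, but $D=0$ is no longer imposed. At $s_0$ we take $\xi$, $Q$, $T$ from the precursor, and we set
$$
w(s_0)=(1-\eta)\,\frac{4Q(s_0)}{K\xi(s_0)}+\eta\,\xi(s_0),\qquad 0\le\eta\le1 .
$$
The shooting parameters $(\beta,\eta)$ range over $\mathcal R=[\beta_-,\beta_+]\times[0,1]$. We follow the orbits as $s$ decreases, in the region
$$
\Omega=\{0<w<\xi,\quad 0<T<2Q,\quad Q<KP\}.
$$
By \eqref{roots}, the precursor lies in $\Omega$. So does the initial point when $0<\eta<1$. Let $\mathcal G_\eps\subset\mathcal R$ be the set of parameters whose orbit stays in $\Omega$ for all $s\le s_0$.

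\begin{proposition}[The two ways out of $\Omega$]\label{prop.exit}
The set $\mathcal R\setminus\mathcal G_\eps$ is the union of two disjoint, relatively open sets $\mathcal A\supset\{\eta=0\}$ and $\mathcal B\supset\{\eta=1\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1. No degeneration.} While an orbit is in $\Omega$, the proof of \eqref{b2} applies to it. On bounded intervals, $h$ and $\Psi$ are therefore bounded, and $|\dot T|\le T|\Psi|/\eps$ keeps $T$ away from zero. Also, $\eps\dot w=\eps w-w^2+hw-T$ is negative if $(h+1)w\le T$, so
\begin{equation}\label{wlow}
w(s)\ge\min\Big\{w(s_0),\ \min_{[s,s_0]}\frac{T}{h+1}\Big\}.
\end{equation}
Hence the orbit can be continued until it reaches one of the sets
$$
\Sigma_A=\partial\Omega\cap\{Q=KP\},\qquad \Sigma_B=\partial\Omega\cap\{T=2Q\ \text{ or }\ u=0\}.
$$
We show that it then leaves $\overline\Omega$ at once.

\step{Step 2. The set $\Sigma_A$.} Here $\dot Q\le(K_0-\mu K)P<0$ by \eqref{source}. If $P=T$, then $\Psi\ge(K-c-3)T>0$, so $\dot T>0$. If $P=\xi w/4$, then $h\ge w+\xi/2$ and $D\le T-\xi w/2<0$, so $\dot w>0$ and $\xi w$ has positive derivative. Thus $Q>KP$ for slightly smaller $s$, also when both cases occur together.

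\step{Step 3. The set $\Sigma_B$.} If $T=2Q$, then $\dot T<0$ and $\dot Q\ge(2n-\mu)Q>0$. So $T>2Q$ for slightly smaller $s$. Such a point is not in $\Sigma_A$.

If $u=0$, then $D=\xi^2/2-Q+T$. We claim that $D>0$. At the initial point with $\eta=1$ this holds because $\xi>w_+$. At any other first contact, $u$ is positive on the right, so $D=\eps\dot u\ge0$. Suppose that $D=0$. Then $\Psi=-cT<0$ and $\dot Q=\xi^2+\omega T$. From $D=\xi^2/2-Q+T+u(h-2\xi+u)$ and $u=\dot u=0$ we get
$$
\eps\ddot u=\xi^2-\dot Q+\dot T=\dot T-\omega T<0 .
$$
This contradicts the positivity of $u$ on the right. So $\dot u>0$, and $u<0$ for slightly smaller $s$. Moreover $Q<\xi^2/2+T\le3P$, so the point is not in $\Sigma_A$.

\step{Step 4. Conclusion.} Let $\mathcal A$ and $\mathcal B$ consist of the parameters whose first contact with $\partial\Omega$ is in $\Sigma_A$ and in $\Sigma_B$, respectively. We have seen that they are disjoint. Since the orbit leaves $\overline\Omega$ immediately, the point of first contact depends continuously on the parameters. Hence both sets are open.
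\end{proof}

An orbit with parameters in $\mathcal G_\eps$, joined to its precursor, is defined on $(-\infty,0]$ and satisfies \eqref{b1}, \eqref{b2} and \eqref{tail}. By dominated convergence, $I=\int_{-\infty}^0M(u^2/2+cT)\,ds$ is a positive continuous function on the compact set $\mathcal G_\eps$.

\begin{proposition}[Vanishing viscosity]\label{prop.limit}
Let $\eps_j\to0$, $(\beta_j,\eta_j)\in\mathcal G_{\eps_j}$ and $\beta_j\to\beta$. A subsequence of the orbits converges almost everywhere to an admissible profile with parameter $\beta$. This profile satisfies \eqref{front}, and $I_j\to I$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The variables $\xi$, $Q$, $T$.} For an integer $i>1/T_0$, let $\sigma_{ij}$ be the largest $s<s_0(\beta_j)$ with $T_j(s)=1/i$, or $-\infty$ if there is none. Fix $i$ and $l>0$. On $[\max\{\sigma_{ij},-l\},s_0(\beta_j)]$, \eqref{wlow} bounds $w_j$ from below uniformly in $j$. On this interval the cut-off in \eqref{reg} is therefore inactive for large $j$, and $\xi_j$, $Q_j$, $T_j$ are uniformly Lipschitz.

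After a diagonal extraction, $\sigma_{ij}\to\sigma_i$ for each $i$. Let $s_*=\lim_i\sigma_i\in[-\infty,s_0)$. We may assume that $(\xi_j,Q_j,T_j)\to(\xi,Q,T)$ locally uniformly in $(s_*,0]$. The limit is the precursor on $[s_0,0]$, and is locally Lipschitz with $T>0$ in $(s_*,0)$. If $s_*$ is finite, the Lipschitz bounds give $\sigma_{i+1}<\sigma_i$ and $T(\sigma_i)=1/i$.

\step{Step 2. The variable $w$.} In $(s_*,s_0)$ the functions
$$
D_j=(w_j-h_j/2)^2-Z_j=\eps_j\dot u_j
$$
are locally bounded and tend to zero as distributions. Hence $(w_j-h_j/2)^2\to Z$ weakly-$*$ in $L^\infty_{\rm loc}$. It follows that $Z\ge0$, and that $w_j\to h/2$ in $L^2_{\rm loc}$ on the set $\{Z=0\}$.

On a compact interval where $Z>0$, the roots $w_\pm$ of the limit are Lipschitz, and
$$
\eps_j\dot w_j=-(w_j-w_-)(w_j-w_+)+o(1)
$$
uniformly. Fix a small $\delta>0$ and consider the three zones
$$
w<w_--\delta,\qquad w_-+\delta<w<w_+-\delta,\qquad w>w_++\delta .
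$$
For large $j$, in the closure of each zone $\dot w_j$ has a fixed sign, positive in the middle one, and $|\dot w_j|\ge c_\delta/\eps_j$ with $c_\delta>0$. The graph of $w_j$ can thus cross each boundary in one direction only. So it visits each zone during a single interval, whose length is $O(\eps_j)$ because $0<w_j<1$. For the same reason it crosses the graph of $h/2$ at most once, and upward. Along a subsequence, $w_j$ therefore converges in measure to $w_-$ on the left of some point of the interval and to $w_+$ on its right.

We exhaust $\{Z>0\}$ by countably many such intervals. Along a further subsequence $w_j\to w$ almost everywhere, and the limit satisfies \eqref{sys}--\eqref{con}, \eqref{b1}, \eqref{b2} and $0<w\le\xi$. At sonic points $w$ is continuous, since $|w-h/2|=\sqrt Z$. At all other points it has one-sided limits, with $w(s-)\le w(s+)$. This includes $s_0$, where $w(s_0+)=w_+$.

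\step{Step 3. The temperature stays positive.} Suppose that $s_*>-\infty$. Since $T(\sigma_i)=1/i$, there are points $s_i\to s_*$ with $T(s_i)\to0$ and $\dot T(s_i)>0$. By \eqref{Psi}, $w(s_i)^2<T(s_i)/(2c)\to0$, and so $Q(s_i)\to0$ by \eqref{b1}. As $MQ$ is monotone, $Q\to0$ and $T\to0$ when $s\to s_*$. Near $s_*$ we then have $Z>0$ and $w_+\ge e^{s_*}/4$. Hence $w(s_i)=w_-$ for large $i$, and by Step 2, $w=w_-$ on a right neighborhood of $s_*$. There $P=T\le2Q$ by \eqref{roots}, so $\dot Q\le2K_0Q$. Gronwall's lemma gives $Q\equiv0$ near $s_*$, a contradiction.

Thus $s_*=-\infty$. Inverting the increasing function $\xi(s)$, we obtain a profile on $(\xi_*,\infty)$ with $\xi_*=\xi(-\infty)$. It satisfies (A1)--(A3), and (A4) follows from \eqref{b2}. Finally, $I_j\to I$ by \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exist}]
By Proposition \ref{prop.exit}, each segment $\{\beta\}\times[0,1]$ meets $\mathcal G_\eps$. Proposition \ref{prop.limit} then gives an admissible profile for each $\beta>0$.

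It remains to reach a given $\Lambda$. Let $F=\beta I^{b-1/2}-\Lambda$. By Lemma \ref{lem.energy}, we can choose $\beta_\pm$ so that $F<0$ for all admissible profiles with parameter $\beta_-$, and $F>0$ for all those with parameter $\beta_+$. By Proposition \ref{prop.limit}, for small $\eps$ the function $F$ has these same signs on $\mathcal G_\eps\cap\{\beta=\beta_\pm\}$. Extend $F$ continuously from $\mathcal G_\eps$ to the two edges $\{\beta=\beta_\pm\}$, keeping the signs, and then to $\mathcal R$ by Tietze's theorem. The continuous function
$$
G=\operatorname{dist}(\,\cdot\,,\mathcal R\setminus\mathcal B)-\operatorname{dist}(\,\cdot\,,\mathcal R\setminus\mathcal A)
$$
is negative on $\{\eta=0\}$, positive on $\{\eta=1\}$, and vanishes exactly on $\mathcal G_\eps$. By the Poincar\'e--Miranda theorem, $F$ and $G$ have a common zero. This is a point of $\mathcal G_\eps$ with $\beta I^{b-1/2}=\Lambda$. We let $\eps\to0$ and apply Propositions \ref{prop.limit} and \ref{prop.weak}.
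\end{proof}

\section{The shock and the center}\label{sec.struct}

The two parts of Theorem \ref{th.struct} come from the signs of $N$ at sonic points and of $(M\Psi)^{\displaystyle\cdot}$ on the set $\{\Psi\ge0\}$.

\begin{proof}[Proof of Theorem \ref{th.struct}(a)]
Since $c>1/2$, \eqref{Psi} shows that $\dot T<0$ wherever $w^2\ge T$. At a sonic point we would therefore have, using $\xi=u+w$,
$$
N>\frac w\xi\Big[(\lambda u+\omega w)(u+w)-(n-1)uw\Big]
\ge\frac{uw^2}{\xi}\Big[(\sqrt\lambda+\sqrt\omega)^2-(n-1)\Big]\ge0 .
$$
By Lemma \ref{lem.branch}, there are no sonic points, and there is at most one shock. Near the front $w=w_+$. If there were no shock, $T$ would be decreasing and $\dot\xi=w>\sqrt{T(-1)}$ for all $s<-1$. This is incompatible with $\xi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.struct}(b)]
The second condition in \eqref{H2} says that $d:=\mu c-n\ge0$. In particular $c\ge1$.

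\step{Step 1. Monotonicity of the temperature.} Consider a point with $s<0$ and $\Psi\ge0$. By \eqref{Psi}, $w^2\le T/2$, so the profile is smooth and subsonic in a left neighborhood. From \eqref{sys}, \eqref{ueq} and $\dot T\ge0$ we obtain
\begin{align*}
M^{-1}(M\Psi)^{\displaystyle\cdot}&=(\omega-\mu c)T+\lambda uw-(c+1)\dot T+\frac{w^2N}{T-w^2}\le\frac{T\,B}{T-w^2},\\
B&:=-(\mu+d)T+(n+d)w^2+\lambda uw-(n-1)\frac{uw^2}{\xi}.
\end{align*}
The inequality $\Psi\ge0$ means $T(u-cw)\ge wu^2/2$, which forces $u>cw$. Put $p=w/u$ and $q=cp$. Then $0<p\le q<1$ and $T\ge uw/(2(1-q))$. Since $\mu q=(n+d)p$,
$$
\frac{B}{uw}\le\frac{(n+d)\,p\,(1-2q)-d}{2(1-q)}-\frac{(n-1)p}{1+p}
\le p\Big[\frac n2\,\frac{1-2q}{1-q}-\frac{n-1}{1+p}\Big].
$$
The last bracket is negative, because $n/2\le n-1$ and $\frac{1-2q}{1-q}<1-q<\frac1{1+p}$.

Thus, if $\Psi\ge0$ at some point, then $M\Psi$ is positive on its left and keeps growing as $s$ decreases. This contradicts $M\Psi\le MQ\to0$. So $\Psi<0$ for all $s<0$, and $T$ is strictly decreasing.

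\step{Step 2. The center.} In this step constants may depend on the profile. For $s\le-1$ we have $2Q\ge T\ge T(-1)$, so $w\ge\xi/C$ by \eqref{b3}. Hence $\xi\to0$ exponentially as $s\to-\infty$. Eventually $w^2\le\xi^2<T$, so the profile is smooth and subsonic, with $T/2\le Q\le KT$. The identity $Qw/\xi=T+w^2-\xi w/2$ gives
$$
\frac{d}{ds}\ln\frac{MQ}{\xi^n}=\frac{(1-n)w^2+(\lambda+n/2)\xi w}{Q}=O(\xi^2),\qquad
RT=\frac{MQ}{\xi^n}\big(1+O(\xi^2)\big).
$$
Therefore $RT$ has a positive finite limit, and $R$ is bounded. Since $|\Psi|\le CT$ and $a\le1$, the third equation in \eqref{sys} gives $\dot T/T=O(\xi^2)$. So $T$ and $R$ have positive finite limits, and $T'=O(\xi)$.

The first equation in \eqref{ODE} and (A4) now give $w/\xi\to\mu/n$, that is, $u/\xi\to\omega/n$. By \eqref{ueq}, also $u'=N/(T-w^2)\to\omega/n$. Finally, \eqref{mom} gives $(RT)'=R(\lambda u+wu')=O(\xi)$, so $R'=O(\xi)$. The fields \eqref{SS} are therefore $C^1$ near $x=0$.
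\end{proof}

\section{Self-similar profiles for strong and weak conduction}\label{sec.lim}

In this section constants may depend on a fixed interval of values of $s$, but not on $\beta$ or on the profile.

\subsection{The two limits. Proof of Theorem \ref{th.lim}}

\begin{proof}[Proof of Theorem \ref{th.lim}(a)]
Fix $l>0$ and let $\tau=\min\{1,c\}/2$. Let $(\sigma,0)$ be the largest interval of this form in $(-l,0)$ on which $u<\xi/4$ and $T<\tau\xi^2$. There $w=w_+$ and $\Psi<0$, so $T$ is decreasing. By \eqref{heq}, the function $\Pi=T/w-u=h-\xi$ satisfies
$$
\dot\Pi=-\lambda\Pi-\lambda T/w+(n-1)T/\xi,\qquad \Pi(0)=0 .
$$
Hence $|\Pi|+u\le CT$ on $(\sigma,0)$, and $\Psi=-cT+O(T^2)$ by \eqref{Psi}. It follows that $|(T^b)^{\displaystyle\cdot}|\le C/\beta$, so $T$, $u$ and $\Pi$ are $O(\beta^{-1/b})$.

For large $\beta$ this gives $Q=\xi\Pi+\xi^2/2>KT$ at $\sigma$. By Lemma \ref{lem.bounds} there is no shock at $\sigma$, and both defining inequalities are strict there. So $\sigma=-l$. Uniformly on $[-l,0)$ we then have $\xi\to e^s$, $R-\xi^{-\omega}\to0$ and
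$$
\beta(T^b)'=b\,R^{1-a}w\,\Psi/T=-bc\,\xi^{1-(1-a)\omega}+o(1).
$$
We integrate from $\xi=1$. Since $l$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.lim}(b)]
Take profiles with $\beta_j\to0$. By Lemma \ref{lem.bounds}, a subsequence of $(\xi_j,Q_j)$ converges locally uniformly in $(-\infty,0]$ to some $(\xi^0,Q^0)$. Since $MQ^0$ is monotone, $Q^0$ is positive precisely on an interval $(s_*,0]$. We work on a compact interval $[\sigma,0]\subset(s_*,0]$, with $j$ large, and omit the index $j$.

\step{Step 1. The precursor shrinks.} Where $w=w_+$, \eqref{Psi} and \eqref{roots} give $\Psi\le-(c-\frac12)T$ and $w\ge1/C$. Hence $(T^b)^{\displaystyle\cdot}\le-1/(C\beta)$. At a sonic point we would also have $T=w^2\ge1/C$, and so $N\ge1/(C\beta)-C>0$. By Lemma \ref{lem.branch}, there are no sonic points in $[\sigma,0]$. The supersonic part is thus an interval ending at $0$, and its length is $O(\beta)$ because $T$ is bounded.

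\step{Step 2. The subsonic part.} For fixed $\xi,Q>0$, the function
$$
T\longmapsto Q-(c+1)T-w_-^2/2,\qquad 0\le T\le h^2/4,
$$
has slope at most $-(c+1)$. It is positive at $0$ and, by \eqref{Psi}, negative at $h^2/4$. So it has a unique zero $T_a(\xi,Q)$, which is smooth. Let $w_a(\xi,Q)$ be the corresponding value of $w_-$. On the subsonic part, $T\ge Q/K$ and $w\ge T/h$ are bounded below, whence
$$
\frac d{ds}\,|T-T_a(\xi,Q)|\le C-\frac{|T-T_a(\xi,Q)|}{C\beta}.
$$
It follows that $T-T_a\to0$ and $w-w_a\to0$ locally uniformly in $(\sigma,0)$.

\step{Step 3. The limit.} On $(s_*,0]$ the pair $(\xi^0,Q^0)$ solves the smooth problem
$$
\dot\xi=w_a,\qquad \dot Q=-\mu Q+nT_a+w_a^2+\lambda\xi w_a,\qquad \xi(0)=1,\quad Q(0)=\tfrac12 .
$$
As in Step 3 of Proposition \ref{prop.limit}, $\dot Q^0\le2K_0Q^0$, so $s_*=-\infty$. At $s=0$ we have $h=1$ and $w_a=1/(2c+1)=(\gamma-1)/(\gamma+1)$. Since $\Psi=0$, the limit is the Sedov--Taylor profile. It does not depend on the subsequence.
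\end{proof}

\noindent\textbf{Remark.} Under \eqref{H2}, there is exactly one shock for small $\beta$, even if \eqref{H1} fails. Indeed, for $\beta\le1$, \eqref{Tlow} and the monotonicity of $T$ give $T\ge1/C$ for $s\le-l_0$. By \eqref{b3}, there is $l$ independent of $\beta$ such that $w^2\le\xi^2<T$ for $s\le-l$. On $[-l,0]$, Step 1 above applies.

\subsection{Cavities. Proof of Theorem \ref{th.cav}}

Condition \eqref{H3} ensures that conduction stays negligible all the way to the edge of the Sedov--Taylor cavity.

\begin{proof}[Proof of Theorem \ref{th.cav}]
Since $\omega_*-n(2-\gamma)=(\gamma-1)(n(\gamma-1)+2)/(\gamma+1)>0$, the number
$$
k_0=\frac{n+\mu}{c+1}-\mu=\frac{\omega-n(2-\gamma)}{\gamma}
$$
is positive. By \eqref{H3}, we have $b-1-a>0$, and we can fix $k\in(0,k_0)$ with $(b-1-a)k\ge(1-a)\mu$. Let $\delta>0$ be small, depending only on the exponents and on $k$.

By \eqref{hollow}, $\xi^0(-\infty)>0$. The argument at the end of Proposition \ref{prop.weak} then gives $Q^0\to0$. Fix $s_1<0$ with $Q^0(s_1)<\delta\,\xi^0(s_1)^2$. By the previous proof, every profile with small $\beta$ is subsonic at $s_1$ and satisfies $Q(s_1)<\delta\,\xi(s_1)^2$. Let $(\sigma,s_1]$ be the largest interval on which
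\begin{equation}\label{boot}
\xi>\xi(s_1)/2,\qquad Q<2Q(s_1)e^{k(s-s_1)} .
\end{equation}
If $\sigma=-\infty$, then $\xi_*>0$ and we are done. Suppose that $\sigma$ is finite.

On $[\sigma,s_1]$ we have $T\le2Q\le16\delta\xi^2$, so $Z>0$ and the profile is subsonic. Thus $Q\le KT$ and $\xi w=\xi T/w_+=(2+O(\delta))T$. Consequently
\begin{equation}\label{edge}
\dot Q=-\mu Q+\big(n+\mu+O(\delta)\big)T,\qquad \Psi=Q-\big(c+1+O(\delta)\big)T .
\end{equation}
From now on, $C$ may depend on $\delta$ and $s_1$, but not on $\sigma$ or $\beta$. By \eqref{boot} and the choice of $k$,
$$
R^{1-a}w^2T^{-b}\ge C^{-1}e^{(1-a)\mu s}\,T^{-(b-1-a)}\ge C^{-1}.
$$
Hence, wherever $Q/T\ge c+1+\sqrt\delta$,
$$
\frac d{ds}\ln\frac QT\le C-\frac1{C\beta}.
$$
Since $Q/T\le K$, for small $\beta$ we get $Q/T\le c+1+\sqrt\delta$ whenever $\sigma+C\beta\le s\le s_1$. At these points \eqref{edge} gives $\dot Q\ge kQ$, because $\delta$ is small. On the rest of $[\sigma,s_1]$ we use $\dot Q\ge-\mu Q$. Therefore
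$$
Q(\sigma)\le e^{C\beta}Q(s_1)e^{k(\sigma-s_1)}<2Q(s_1)e^{k(\sigma-s_1)} .
$$
Moreover $\xi w\le4T\le8Q$, so
$$
\xi(s_1)^2-\xi(\sigma)^2=2\int_\sigma^{s_1}\xi w\,ds\le\frac{32\,Q(s_1)}{k}\le\frac{32\,\delta}{k}\,\xi(s_1)^2<\frac34\,\xi(s_1)^2 .
$$
Both inequalities in \eqref{boot} thus hold at $\sigma$, which contradicts the maximality of the interval.

For Spitzer's conductivity with $n=3$ and $\gamma=5/3$, we have $\omega=7/3>\omega_*=2$, and \eqref{H3} reads $2>10/9$. In this case $\Lambda$ is proportional to $E^2$, so small energies correspond to small $\beta$.
\end{proof}

\end{document}
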